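# A Revelation Principle for Full Nash Implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kunimoto, Sun and Xiong (2022) prove that, with lotteries and transfers, every Maskin-monotonic social choice function is implementable in mixed-strategy Nash equilibria by a finite indirect mechanism. We show that with three or more agents a direct mechanism suffices. Each agent announces one state and nothing else, truth-telling is an equilibrium, and every pure or mixed equilibrium yields the desired outcome with no transfers. The state space may be any finite set. The result is sharp in two respects: it is false for two agents, and some social choice functions require every agent to have as many messages as there are states. With two agents, it is enough to let each agent announce either a state or his own type.

## 1. Introduction

A designer who wants to learn a state known to a group of agents could simply ask them. The revelation principle says that this loses nothing if she is content with one good equilibrium. It is silent when she wants *all* equilibria to be good. For this reason, the mechanisms of full implementation theory ask for more than the state, and they use the extra messages to destroy unwanted equilibria. In Maskin (1999), the extra message is an integer.

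Chen, Kunimoto, Sun and Xiong (2022, henceforth CKSX) remove the integer in environments with lotteries and transfers. Their main theorem says that Maskin monotonicity characterizes mixed-strategy Nash implementation by finite mechanisms. Their mechanism is still indirect. Each agent announces a type profile, which need not be a state, and separately announces his own type. With $N$ states and $I$ agents, he may have $N^{I+1}$ messages. CKSX obtain direct mechanisms in two special cases: when mixed equilibria are ignored, and when the state space is a product of type spaces.

Our main result (Theorem 1) removes both restrictions. With at least three agents, every Maskin-monotonic social choice function (SCF) is implementable in mixed-strategy Nash equilibria by a direct mechanism. Since monotonicity is necessary for implementation by any mechanism, this is a revelation principle for full implementation.

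The difficulty is that one report must do two jobs. An agent's own type may determine the entire state, so he cannot be paid to agree with the others without also being paid to lie about himself. We rank the agents and look at the first agent whose type is in dispute. He faces a menu that rewards honesty. Later agents are paid a large amount to agree with him. Earlier agents are insured against changes in the allocation and paid a tiny amount to agree with him. Truth then spreads one coordinate at a time.

We also give two extensions. With two agents, it suffices that each announce either a state or his own type, which takes at most $2N$ messages (Theorem 2). In the worst case every agent needs $N$ messages, and with two agents $N$ messages each are not enough (Theorem 3).

Section 2 discusses earlier work and Section 3 sets up the model. Section 4 proves the main result. Section 5 contains the extensions and Section 6 concludes. The remaining proofs are in the appendix.

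## 2. Related Literature

Jackson (1992) criticizes integer games and asks what can be implemented without them. Abreu and Matsushima (1992, 1994) use lotteries and transfers to obtain finite mechanisms, either for virtual implementation or under iterated weak dominance.

CKSX is the closest work. For three or more agents, our Theorem 1 contains their Theorem 1 and their Propositions 1 and 2 (numbered as in the October 2021 arXiv version). We borrow their idea of making an honest report of one's own type weakly optimal, and strictly optimal once something goes wrong. Our menus are priced versions of the dictator lotteries of Abreu and Matsushima (1992), with the quadratic price of Brier (1950). Banerjee, Chen and Sun (2025) extend the theorem of CKSX to correlated equilibrium. Their mechanism is also indirect, as each agent announces two type profiles.

Saijo (1988) shrinks Maskin's message space, but keeps an integer announcement. Mookherjee and Reichelstein (1990) study revelation mechanisms augmented by extra messages, and our two-agent mechanism is of that kind.

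Full implementation by direct mechanisms is known under other informational assumptions. Ollár and Penta (2017) use restrictions on beliefs. Banerjee, Chen and Sun (2021) let agents present evidence together with a state. Whitmeyer (2026) makes truth-telling the unique equilibrium of a strictly incentive compatible mechanism under independent private values. These results do not cover general Maskin-monotonic SCFs under complete information.

## 3. Preliminaries

### 3.1 Environment

There are agents $1,\dots,I$, a set $\Theta$ of $N<\infty$ states, and a set $A$ of alternatives. An allocation is an element of $X=\Delta(A)\times\mathbb R^I$, where $\Delta(A)$ consists of the lotteries with countable support. At state $\theta$, agent $i$ values $x=(\ell,(t_j)_j)$ at
$$u_i(x,\theta)=v_i(\ell,\theta)+t_i,$$
where $v_i(\cdot,\theta)$ is a bounded expected utility function. The state is common knowledge among the agents. An SCF is a map $f:\Theta\to X$.

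### 3.2 Mechanism and Solution

A mechanism consists of message sets $M_i$, an outcome function $g:\prod_iM_i\to X$, and transfer rules $\tau_i:\prod_iM_i\to\mathbb R$. Agent $i$'s payoff is $u_i(g(m),\theta)+\tau_i(m)$. "Equilibrium" means mixed-strategy Nash equilibrium.

**Definition 1.** A finite mechanism *implements* $f$ if, at every state $\theta$:

1. a pure equilibrium exists; and
2. every profile $m$ in the support of any equilibrium has $g(m)=f(\theta)$ and $\tau_i(m)=0$ for all $i$.

It implements $f$ *directly* if, in addition, $M_i=\Theta$ for all $i$ and $(\theta,\dots,\theta)$ is an equilibrium at every $\theta$.

### 3.3 Maskin Monotonicity

**Definition 2.** An SCF $f$ is *Maskin monotonic* if, whenever $f(\alpha)\ne f(\theta)$, there are an agent $i$ and a test allocation $x\in X$ with
$$u_i(x,\alpha)\le u_i(f(\alpha),\alpha)\quad\text{and}\quad u_i(x,\theta)>u_i(f(\alpha),\theta).$$

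The condition is necessary (Maskin 1999). Indeed, a pure equilibrium at $\alpha$ must admit a profitable deviation at $\theta$, and the result of that deviation, including transfers, is a test allocation.

For sufficiency, fix a monotonic $f$. Let $Z\subset X$ be a finite set containing $f(\Theta)$ and a test allocation for each relevant pair of states. We use only lotteries over $Z$, which we identify with allocations by averaging. Let $\bar z$ be the uniform lottery.

The *type* $\theta_i\in\mathbb R^Z$ is the vector $(u_i(z,\theta))_{z\in Z}$ minus its mean, and $\Theta_i$ is the set of agent $i$'s types. By a choice of units, all entries of all types lie in $[-\frac12,\frac12]$. States with the same type profile have the same value of $f$, so we treat them as copies of a single state and a single message. Thus $\Theta\subseteq\prod_i\Theta_i$.

For a mean-zero vector $d$, let $h(d)=\max_z d(z)$. Then $d\cdot\bar z=0$, and $h(d)>0$ unless $d=0$. Fix $h_0\in(0,1]$ such that $h(t-t')\ge h_0$ for any two distinct types of an agent.

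A type $t\in\Theta_i$ *challenges* the state $\alpha$ if
$$(t-\alpha_i)\cdot f(\alpha)<h(t-\alpha_i).$$
This depends on $\alpha$ only through $\alpha_i$ and $f(\alpha)$, and $\alpha_i$ never challenges $\alpha$. Subtracting the inequalities of Definition 2 gives
$$f(\alpha)\neq f(\theta)\ \Longrightarrow\ \theta_i\text{ challenges }\alpha\text{ for some }i.\tag{1}$$
By finiteness, we can fix $\eta\in(0,\frac14)$ such that
$$t\in\Theta_i\text{ challenges }\alpha\ \Longrightarrow\ (t-\alpha_i)\cdot f(\alpha)\le h(t-\alpha_i)-4\eta.\tag{2}$$

## 4. Main Result

**Theorem 1.** *Let $I\ge3$. An SCF is directly implementable in mixed-strategy Nash equilibria if and only if it is Maskin monotonic.*

Section 4.1 constructs the mechanism. Section 4.2 proves the theorem by an induction that is complete when $I\ge4$. When $I=3$, the last step of the induction needs an amendment, which is given in Section 4.3.

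### 4.1 The Mechanism

#### 4.1.1 Priced Lotteries

Let $d,d'$ be mean-zero vectors with entries in $[-1,1]$. Let $e(d)\in Z$ maximize $d$, except that $e(0)=\bar z$. Put $c=1/(2|Z|)$, and let $\|\cdot\|$ be the Euclidean norm. For $\varepsilon\in(0,1]$, define a lottery, a price and a value by
$$y^\varepsilon(d)=(1-\varepsilon)e(d)+\varepsilon(\bar z+cd),\qquad p^\varepsilon(d)=\tfrac{\varepsilon c}{2}\|d\|^2,\qquad H^\varepsilon(d)=(1-\varepsilon)h(d)+p^\varepsilon(d).$$
Note that $y^\varepsilon(d)\ge\varepsilon\bar z/2$ coordinatewise.

**Lemma 1.** *We have*
$$d\cdot y^\varepsilon(d')-p^\varepsilon(d')\le H^\varepsilon(d)-\tfrac{\varepsilon c}{2}\|d-d'\|^2,$$
*with equality if $d'=d$. Moreover, $H^\varepsilon(d)$ is nonnegative, nonincreasing in $\varepsilon$, and lies in $[h(d)-\varepsilon,h(d)]$.*

*Proof.* For the first part, use $d\cdot e(d')\le h(d)$ and complete the square. For the second, use $c\|d\|^2=d\cdot(\bar z+cd)\le h(d)\le1$. ∎

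#### 4.1.2 Levels and Calm Profiles

Agent $i$ reports a state $m_i$, whose $k$th coordinate is $m_{i,k}$. The *level* of a profile $m$ is the first $k$ at which $m_{1,k},\dots,m_{I,k}$ are not all equal. At that level, agent $k$ is the *leader* and the others are *followers*.

A follower $i$ *agrees* if $m_{i,k}=m_{k,k}$. He is *isolated* if he is the only follower who does not agree. His score is
$$\omega_i(m)=\begin{cases}1&\text{if he agrees,}\\-1&\text{if he is isolated,}\\0&\text{otherwise.}\end{cases}$$
A unanimous profile has level $I+1$, and all its scores are zero.

Some disagreements are harmless. Let $Q_i(\alpha)$ consist of $\alpha$ and all states $\beta$ such that

- $\beta$ first differs from $\alpha$ in coordinate $i$;
- $\beta_i$ does not challenge $\alpha$; and
- $f(\beta)=f(\alpha)$.

A profile is *calm*, with *center* $\alpha$, if $m_i\in Q_i(\alpha)$ for all $i$. A profile of level $k$ is *nearly calm*, with center $\alpha$, if it meets the same requirements except that $f(m_k)\ne f(\alpha)$.

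In either case, the level is the first $k$ with $m_k\neq\alpha$. Hence agents before the leader report the center, and every follower reports $\alpha_k$ in coordinate $k$. As there are at least two followers, all scores are zero.

A profile of level $k$ is an *objection by $i$* if $i$ is isolated and $i>k$.

#### 4.1.3 Allocation Rule

Each agent has a *reference type* $r_i=r_i(m_{-i})$. For $i\ge2$, let $r_i=m_{1,i}$. If $I\ge4$ and all but at most one of $m_{2,1},\dots,m_{I,1}$ coincide, let $r_1$ be their common value. In all other cases, let $r_1=m_{2,1}$. Write $D_i=m_{i,i}-r_i$.

The mechanism has positive parameters
$$\varepsilon_k\le\eta/I,\qquad\delta_k\le\eta/I,\qquad\zeta_k\le\eta/(2I)\qquad(k=1,\dots,I),$$
which are chosen below. At a profile of level $k$, the allocation is as follows.

- **Rule 1.** If $m$ is calm with center $\alpha$, then $g(m)=f(\alpha)$.
- **Rule 2.** If $m$ is nearly calm with center $\alpha$, then $g(m)=(1-\zeta_k)f(\alpha)+\zeta_k\bar z$.
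- **Rule 3.** If $m$ is an objection by $i$, then $g(m)=y^\eta(D_i)$.
- **Rule 4.** Otherwise, $g(m)=y^{\varepsilon_k}(D_k)$.

Rules 1 and 2 are well defined because $f(\alpha)=f(m_i)$ for every follower $i$. By the choice of reference types,
$$D_k=0\text{ at every objection of level }k,\text{ provided }(I,k)\ne(3,1).\tag{3}$$

#### 4.1.4 Transfer Rule

Let $\pi_k=\eta(I+1-k)/I$. At a profile of level $k$, agent $i$'s *bonus* $b_i(m)$ is given by the following table.

| | $i<k$ | $i=k$ | $i>k$ |
|---|---|---|---|
| Rule 1 | $0$ | $0$ | $0$ |
| Rule 2 | $0$ | $-\zeta_k$ | $0$ |
| Rule 3 | $\delta_i\omega_i$ | $0$ | $-p^\eta(D_i)-\pi_k$ for the objector, $9$ for the others |
| Rule 4 | $\delta_i\omega_i$ | $-p^{\varepsilon_k}(D_k)$ | $3+6\omega_i$ |

The transfer is
$$\tau_i(m)=r_i\cdot\big(f(m_j)-g(m)\big)+b_i(m),$$
where $j=1$ if $i\ne1$, and $j=2$ if $i=1$. Transfers vanish at calm profiles. Up to a term that he cannot affect, agent $i$'s payoff at $\theta$ is
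$$V_i(m)=(\theta_i-r_i)\cdot g(m)+b_i(m).\tag{4}$$
From now on, "payoff" means $V_i$. The first term in (4) lies in $[-1,1]$.

### 4.2 Proof of Theorem 1

Truth-telling is an equilibrium. Against truthful opponents we have $r_i=\theta_i$, so $V_i=b_i$. A deviator is either the leader or isolated, and his bonus is at most zero.

A *$k$-cell* is a maximal set of states that agree in coordinates $1,\dots,k-1$. Given the true state $\theta$, let $\Gamma_k$ be the game with all reports restricted to the $k$-cell of $\theta$. We prove the following statement by downward induction.

> **P($k$).** For every $\theta$, every profile in the support of an equilibrium of $\Gamma_k$ is calm and yields $f(\theta)$.

P($I+1$) is trivial, and P(1) gives the theorem. In $\Gamma_k$, an agent $i<k$ has $V_i=\delta_i\omega_i$. So the equilibria of $\Gamma_k$ do not depend on parameters with index below $k$, and we may choose the parameters as the induction proceeds.

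Assume P($k+1$), and for now assume $(I,k)\ne(3,1)$. Let $B$ and $G$ be the $k$-cell and the $(k+1)$-cell of $\theta$. A *lie* is a report of agent $k$ in $B\setminus G$.

Choose $\kappa\in(0,\eta/2]$ such that all lotteries used in Rules 2–4 at levels above $k$ are at least $\kappa\bar z$. Choose $\varepsilon_k,\delta_k\le\kappa h_0/4$. Only $\zeta_k$ remains free. We also allow $\zeta_k=0$ as an auxiliary case.

We use three terms.

- The *label* of a report $\beta$ is $(\beta_k,f(\beta))$.
- A profile is *quiet* if it is calm, or nearly calm of level $k$.
- A profile $m_{-k}\in B^{I-1}$ is *safe* if there is a state $\alpha$, not challenged by $\theta_k$, such that $m_i=\alpha$ for $i<k$ and $m_i\in Q_i(\alpha)$ for $i>k$.

All reports in a safe profile have the same label. Define agent $k$'s benchmark payoff by
$$W(m_{-k})=\begin{cases}h(\theta_k-r_k)&\text{if }m_{-k}\text{ is safe,}\\H^{\varepsilon_k}(\theta_k-r_k)&\text{otherwise.}\end{cases}$$

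The next three lemmas are proved in Appendices A.1–A.3.

**Lemma 2.** *For $i\le k$ and any mixed strategies $\sigma_{-i}$, some $\beta\in G$ satisfies*
$$\sum_{m_{-i}\in G^{I-1}}\sigma_{-i}(m_{-i})\,\omega_i(\beta,m_{-i})\ge0.$$

**Lemma 3.** *There is $\mu\in(0,1]$, independent of $\theta$ and $\zeta_k$, such that the following hold for all $m\in B^I$.*

*(a) If $m_k$ is a lie, then $V_k\le W-\mu$, unless $m$ is quiet and $m_{-k}$ is safe.*

*(b) Suppose $m$ is quiet and $m_{-k}$ is safe. Then $V_k=W$ if $m$ is calm, and $W-2\zeta_k\le V_k\le W-\zeta_k$ otherwise.*

*(c) Suppose $m_k\in G$. If $m\in G^I$, then $V_k=W+\delta_k\omega_k$. If $m_{-k}$ is safe with label $(r,a)$ and $r\ne\theta_k$, then $m$ is quiet, and it is calm when $f(m_k)=a$. In all other cases $V_k\ge W$.*

By (a), every lie $\beta$ satisfies
$$\mathbb E\,V_k(\beta,m_{-k})\le\mathbb E\,W-\mu\Pr\big[m_{-k}\text{ is not safe or }(\beta,m_{-k})\text{ is not quiet}\big].\tag{5}$$

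**Lemma 4.** *The following hold in $\Gamma_k$.*

*(a) If $i>k$, the profile $m$ has level above $k$, and $m_{i,i}=\theta_i$, then $V_i(m)\ge H^\eta(\theta_i-r_i)-\pi_{k+1}$.*

*(b) If agent $k$ never lies, all best replies of every other agent lie in $G$.*

*(c) If $m$ is quiet of level $k$, no follower loses by changing his report. He gains strictly by copying $m_k$.*

The induction step has three parts. We first treat a truthful leader. We then treat equilibria in which his opponents' reports are safe. Finally, we show that these are the only possibilities.

#### Step 1: A Truthful Leader

**Claim 1.** *If agent $k$ never lies in an equilibrium $\sigma$ of $\Gamma_k$, then every profile in its support is calm and yields $f(\theta)$.*

*Proof.* By Lemma 4(b), $\sigma$ is supported on $G^I$. It is therefore an equilibrium of $\Gamma_{k+1}$, and P($k+1$) applies. ∎

#### Step 2: Safe Equilibria

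Suppose $m_{-k}$ is safe with probability one. Agent $k$ has at least two opponents, and their labels are independent and always equal. So the label is a constant $(r,a)$.

**Claim 2.** *Let $\sigma$ be such an equilibrium of $\Gamma_k$, and suppose that $\zeta_k=0$ or $a=f(\theta)$.*

*(a) Every profile in the support is quiet, and is calm if $\zeta_k>0$. Moreover, $a=f(\theta)$.*

*(b) If $r\ne\theta_k$, agent $k$ uses exactly one report $\alpha$ with $\alpha_k=r$, and no $\theta_i$ challenges $\alpha$. If also $k=1$, then $\sigma_2(\alpha)>0$.*

*Proof.* By Lemma 3, agent $k$ can secure $\mathbb E\,W$. He uses the report of Lemma 2 if $r=\theta_k$, and the report $\theta$ otherwise. Hence every lie he uses always gives a quiet profile, which is calm if $\zeta_k>0$. If $r\neq\theta_k$, the same holds for the reports he uses in $G$.

In particular, every profile in the support with $m_{k,k}\ne r$ is quiet of level $k$. It follows that $m_{k,k}=r$ with positive probability. Otherwise, by Lemma 4(c), a follower would gain by copying one of agent $k$'s reports.

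**Case 1: $r=\theta_k$.** Condition $\sigma_k$ on $G$. This deletes only profiles at which every deviation by another agent is weakly profitable, by Lemma 4(c). The result is therefore an equilibrium of $\Gamma_{k+1}$, and P($k+1$) gives (a).

**Case 2: $r\ne\theta_k$.** Let agent $k$ use a report $\alpha$ with $\alpha_k=r$. Each $(\alpha,m_{-k})$ in the support is quiet of level above $k$, hence calm with center $\alpha$. If $k\ge2$, then $\alpha=m_1$ with probability one, so $\alpha$ is unique.

Now let $k=1$. All such reports $\alpha$ have the same second coordinate, namely $m_{I,2}$. Suppose $\sigma_2(\alpha)=0$. Then all of agent 2's reports differ from $\alpha$ in coordinate 2. Let agent $I$ switch to one of them.

When $m_{1,1}=r$, the new profile has level 2. Followers $1$ and $I$ differ in coordinate 2, and follower 1 does not agree. Rule 4 then gives agent $I$ at least $2$, whereas he had at most $1$. When $m_{1,1}\ne r$, he loses nothing, by Lemma 4(c). This contradiction shows that $\sigma_2(\alpha)>0$. If $\alpha'$ is another such report, then $\alpha\in Q_2(\alpha')$ and $\alpha_2=\alpha'_2$, so $\alpha=\alpha'$.

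For any $k$, suppose now that some $\theta_i$ challenges $\alpha$. Then $i>k$, because $\alpha\in B$ and $m_{-k}$ is safe. Let $i$ report $\theta$, and put $d=\theta_i-\alpha_i$. When $m_k=\alpha$, this is an objection, and by (2) he receives
$$H^\eta(d)-\pi_k\ge h(d)-2\eta>d\cdot f(\alpha).\tag{6}$$
The right side is his equilibrium payoff in that event. Otherwise he loses nothing, by Lemma 4(c). The deviation is profitable, so no $\theta_i$ challenges $\alpha$. By (1), $a=f(\alpha)=f(\theta)$. ∎

#### Step 3: A Lying Leader

**Claim 3.** *For all small $\zeta_k>0$, the following holds. If agent $k$ lies with positive probability in an equilibrium of $\Gamma_k$, then $m_{-k}$ is safe with probability one, and its label has $a=f(\theta)$.*

*Proof.* Suppose not, and take counterexamples $\sigma^n$ with $\zeta_k^n\to0$. Along a subsequence, $\theta$ is fixed, a fixed lie $\beta$ is used, and $\sigma^n\to\sigma$. Then $\sigma$ is an equilibrium for $\zeta_k=0$, and $\beta$ is a best reply to it.

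At $\zeta_k=0$, the report of Lemma 2 secures $\mathbb E\,W$. Passing to the limit in (5) therefore shows that $m_{-k}$ is safe with probability one under $\sigma$. Let $(r,a)$ be its label. Claim 2 gives $a=f(\theta)$.

Under $\sigma^n$, let $q_n$ be the probability that some but not all opponents of $k$ have label $(r,a)$. Let $q_n'$ be the probability that none has. Fix two opponents, and let $x_n,x_n'\to0$ be their probabilities of having another label. Then $q_n'\le x_nx_n'$ and $q_n\ge x_n(1-x_n')$, so
$$q_n'\le\frac{x_n'}{1-x_n'}\,q_n.\tag{7}$$

If $r\ne\theta_k$, let $\beta^n=\theta$. Otherwise let $\beta^n$ be the report of Lemma 2 for $\sigma^n$. We claim that $\beta^n$ earns at least $\mathbb E\,W-q_n'$.

- In the first case, Lemma 3 allows a shortfall from $W$ only if all opponents report in $G$, or if $m_{-k}$ is safe with an outcome other than $f(\theta)$.
- In the second case, Lemma 2 takes care of $G^{I-1}$. Any other shortfall requires $m_{-k}$ to be safe with $r_k\neq\theta_k$.

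In each of these events no opponent has label $(r,a)$, and the shortfall is at most $1$. This proves the bound.

By (5), $\beta$ earns at most $\mathbb E\,W-\mu q_n$. Thus $\mu q_n\le q_n'$, and (7) forces $q_n=q_n'=0$ for large $n$. Now $\beta^n$ secures $\mathbb E\,W$, so (5) shows that $m_{-k}$ is always safe under $\sigma^n$, with label $(r,f(\theta))$. This is a contradiction. ∎

Fix such a $\zeta_k$. Claims 1–3 give P($k$). This proves Theorem 1 for $I\ge4$, and it proves P(2) for $I=3$.

### 4.3 Three Agents

Let $I=3$ and $k=1$. When agents 2 and 3 disagree about agent 1's type, agent 1 decides which of them is the objector. No reference type then satisfies (3), and agent 1 may profit from lying. We designate one state $o$, the *hub*, at which this conflict does not occur, and we pay agent 3 to report it when the other two disagree.

Say that agent $j$ *covers* agent $i\neq j$ at $\alpha$ if $\beta_j$ challenges $\alpha$ for every state $\beta$ with $\beta_i\ne\alpha_i$. Say that $j\in\{2,3\}$ is *tight* at $\alpha$ if he covers agent 1 at $\alpha$ and every state $\beta$ with $\beta_1\ne\alpha_1$ is the only state with $j$th coordinate $\beta_j$.

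**Lemma 5.** *The agents can be numbered, and a state $o$ chosen, so that:*

*(a) $Q_2(o)=\{o\}$, and $o\in Q_3(\alpha)$ only if $\alpha=o$;*

*(b) for both orderings $(i,j)$ of $\{2,3\}$, either agent 1 covers $i$ at $o$, or $j$ is not tight at any $\alpha$ with $\alpha_1\ne o_1$.*

The proof is in Appendix A.4. We use this numbering throughout the construction, and amend the mechanism at level 1 as follows.

**One follower reports the hub.** Suppose $m_j=o$ and $m_{i,1}\ne o_1$, where $\{i,j\}=\{2,3\}$. If agent 1 covers $i$ at $o$, ignore objections by $i$ and set $r_1=m_{i,1}$. Otherwise, ignore objections by $j$ and set $r_1=o_1$. An ignored objection falls under Rule 4, so the objector's bonus is $-3$.

In the second case, agent $j$ gets a substitute for the report $o$. For each $\alpha$ with $\alpha_1\ne o_1$, Lemma 5(b) gives a state $\varphi$ with $\varphi_1\ne\alpha_1$ such that $\varphi_j$ either does not challenge $\alpha$ or occurs in another state. If $\varphi\ne o$, an objection by $j$ with $m_1=\alpha$ and $m_j=\varphi$ is processed with $D_j=o_j-\alpha_j$.

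**Neither follower reports the hub.** Keep $r_1=m_{2,1}$. Call an objection by agent 2 at such a profile *exceptional*, and give agent 1 the bonus $3$ there.

**Extra payments to agent 3.** Suppose $m_{1,1}\ne m_{2,1}$. Agent 3 receives an extra $K=210N/\eta$ if $m_2=o$ and $m_{3,1}=m_{1,1}$. He receives an extra $L\geq0$ if $m_2\ne o$ and $m_3=o$.

Neither extra payment is made at a quiet profile; for $L$, this follows from Lemma 5(a). Apart from these payments, all payoffs lie in $[-4,10]$. Truth-telling remains an equilibrium, and $\Gamma_2$ is unchanged.

**Lemma 6.** *If $\theta_1$ does not challenge $\alpha$ but $\theta_i$ does, then agent $i$ has a report that earns at least $h(\theta_i-\alpha_i)-2\eta$ whenever $m_1=\alpha$ and the other follower $j$ reports in $Q_j(\alpha)$.*

The proof is in Appendix A.5. We now check what survives from Section 4.2.

Property (3) holds at every objection that is neither ignored nor exceptional. At an exceptional profile, $V_1\in[2,4]$ and $W\in[0,1]$. So Lemma 3 holds, except that a lie at an exceptional profile satisfies only $V_1\le W+4$.

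Lemma 4(a) is unaffected. Lemma 4(c) holds because the extra payments only add to the gain from leaving a quiet profile. Lemma 4(b) holds for agent 2, since ignored and substituted objections also earn at most $H^\eta(\theta_i-r_i)-\pi_1$. It holds for agent 3 once agent 2 also reports in $G$.

Hence Claim 1 holds. So does Claim 2, for every $L\ge0$, with Lemma 6 supplying the deviation in (6). It remains to restore (5) for the lies used in equilibrium.

**Claim 4.** *There are $L$ and $\bar\zeta>0$ with the following property. If $\zeta_1\le\bar\zeta$ and a lie $\beta$ is used in an equilibrium, then*
$$\Pr[(\beta,m_{-1})\text{ is exceptional}]\le\frac\mu8\Pr[(\beta,m_{-1})\text{ is neither exceptional nor quiet}].\tag{8}$$

*Proof.* Otherwise there are counterexamples $\sigma^n\to\sigma$ with $L_n\to\infty$ and $\zeta_1^n\to0$. Along a subsequence, we can fix $\theta$, the lie $\beta$, and an exceptional profile $(\beta,\rho,\chi)$ in the support of every $\sigma^n$. Thus
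$$\chi_1=\beta_1\ne\rho_1,\qquad\rho\neq o,\qquad\chi\ne o.$$

Let $\Gamma^0$ be the game with $\zeta_1=L=0$. In $\Gamma^0$, each of $\sigma_1,\sigma_2,\beta,\rho$ is a best reply to $\sigma$. So are $\chi$ and every report other than $o$ in the support of $\sigma_3$, because these reports never earn $L_n$. In particular,
$$\sigma_3(o)=0\ \Longrightarrow\ \sigma\text{ is an equilibrium of }\Gamma^0.\tag{9}$$
Since $\chi$ is optimal while $L_n\to\infty$, under $\sigma$ we have $m_2=o$ or $m_{2,1}=m_{1,1}$ with probability one.

We use the following observation twice. Suppose a lie is a best reply to $\sigma$ in $\Gamma^0$ and is exceptional with probability zero. By Lemmas 2 and 3, $m_{-1}$ is then always safe under $\sigma$. If its label $(r,a)$ has $r\ne\theta_1$, agent 1's optimality makes every profile in the support quiet. Each report $\alpha$ that he uses with $\alpha_1=r$ is then a center, so $\sigma_i$ is supported on $Q_i(\alpha)$ for $i=2,3$.

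**Case 1: $\sigma_2(o)<1$.** By independence, $m_{1,1}$ is a constant $r$, and $m_{2,1}=r$ whenever $m_2\ne o$. If $r=\theta_1$, Lemma 4(b), applied to agent 2 and then to agent 3, contradicts the optimality of $\chi$. So $r\ne\theta_1$, and the observation applies to any report $\alpha$ used by agent 1.

By Lemma 5(a), $\alpha\ne o$, and hence $\sigma_3(o)=0$. By (9) and Claim 2(b), agent 1 reports $\alpha$ surely and no $\theta_i$ challenges $\alpha$. Follower $i$ therefore earns $h(\theta_i-\alpha_i)$. A report with first coordinate other than $r$ would earn at most $h(\theta_i-\alpha_i)-\eta$. But one of the best replies $\rho,\chi$ is such a report, which is a contradiction.

**Case 2: $\sigma_2(o)=1$.** Suppose first that $\beta_1\ne o_1$. Let $x_n$ be the probability under $\sigma^n$ that $m_{3,1}=\beta_1$. The probability on the left of (8) is at most $(1-\sigma_2^n(o))x_n$, and the one on the right is at least $\sigma_2^n(o)x_n$. So (8) would hold for large $n$.

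Hence $\beta_1=o_1\ne\theta_1$, and the observation applies to $\beta$. Suppose $\sigma_1$ used some $\alpha\ne o$ with $\alpha_1=o_1$. Lemma 5(a) would give $\sigma_3(o)=0$, and then (9) and Claim 2(b) would give $\sigma_2(\alpha)>0$, which is false. So agent 1 reports $o$ with some probability $1-q$, and otherwise $m_{1,1}\ne o_1$.

By copying the most likely value of $m_{1,1}$ other than $o_1$, agent 3 earns at least $Kq/N-4$. The best reply $\chi$ earns at most $10$. Hence $q\le\eta/15$.

The type $\theta_2$ cannot challenge $o$, since Lemmas 6 and 4(c) would then give agent 2 a profitable deviation. So, relative to $o$, the report $\rho$ loses at least $\eta$ when $m_1=o$, and gains at most $14$ otherwise. As $14q<(1-q)\eta$, it is not a best reply, which is a contradiction. ∎

Fix this $L$. By (8) and the amended Lemma 3, every lie used in equilibrium satisfies (5) with $\mu/4$ in place of $\mu$. The proof of Claim 3 uses (5) only for such lies and in their limit, so it applies unchanged. This gives P(1) and completes the proof of Theorem 1. ∎

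## 5. Extensions

### 5.1 Two Agents

With two agents, the designer cannot tell which of two conflicting reports is the deviation. A small augmentation solves this problem. The proof is in Appendix A.6.

**Theorem 2.** *Let $I=2$. An SCF is Maskin monotonic if and only if it is implemented by a mechanism in which each agent announces either a state or his own type, and in which announcing the true state is an equilibrium. Each agent has at most $2N$ messages.*

### 5.2 The Number of Messages

The next result shows that the message count in Theorem 1 is optimal in the worst case, and that the hypothesis $I\ge3$ is needed. The proof, in Appendix A.7, uses only pure equilibria.

**Theorem 3.** *For all $N\ge I\ge2$, there are an environment with $N$ states and a Maskin-monotonic SCF such that every implementing mechanism has $|M_i|\ge N$ for every agent $i$. If $I=2$, every implementing mechanism also has $|M_i|>N$ for some $i$.*

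## 6. Concluding Remarks

With lotteries, transfers and at least three agents, announcing the state is enough for full Nash implementation, even when all mixed equilibria count. With two agents, one additional bit per agent is always enough, and the state alone sometimes is not.

Some questions remain open. Our off-equilibrium transfers are neither small nor balanced. The proof uses independent mixing, so it does not decide whether direct mechanisms suffice for correlated equilibrium. For two agents, we have located the worst-case number of messages only between $N+1$ and $2N$.

## Appendix

### A.1 Proof of Lemma 2

Set $G_{k+1}=G$. For $j=k+1,\dots,I$, let $G_{j+1}$ be a $(j+1)$-cell in $G_j$ of largest $\sigma_j$-probability. Let $\beta$ be the single state in $G_{I+1}$.

With the report $\beta$, agent $i$ is isolated at level $j>k$ exactly when all his opponents report in one $(j+1)$-cell $C\subset G_j$ with $C\ne G_{j+1}$. For given $j$ and $C$, this has probability
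$$\sigma_j(C)\prod_{l\ne i,j}\sigma_l(C)\le\sigma_j(G_{j+1})\prod_{l\ne i,j}\sigma_l(C).$$
Since $I\ge3$, the right side is the probability of an event on which the level is $j$ and $i$ agrees. These events are disjoint for distinct pairs $(j,C)$. Summing over the pairs proves the lemma. ∎

### A.2 Proof of Lemma 3

Write $d=\theta_k-r_k$. At a quiet profile with center $\alpha$, we have $r_k=\alpha_k$. Agent $k$'s payoff is $d\cdot f(\alpha)$ if the profile is calm. Otherwise it is
$$(1-\zeta_k)\,d\cdot f(\alpha)-\zeta_k\le d\cdot f(\alpha).$$
If $m_{-k}$ is safe, then $d\cdot f(\alpha)=h(d)=W$, which gives (b). If it is not safe, then $\theta_k$ challenges $\alpha$, and $V_k\le h(d)-4\eta\le W-3\eta$.

For (a), it remains to consider a lie at a profile that is not quiet. If $m_{k,k}=r_k$, then $d\ne0$, $g(m)\ge\kappa\bar z$ and $b_k\le\delta_k$. Hence
$$V_k\le(1-\kappa)h(d)+\delta_k\le W-\kappa h_0/2.$$
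If $m_{k,k}\ne r_k$, the level is $k$, and Rule 4 applies by (3). Lemma 1 gives
$$V_k\le W-\tfrac{\varepsilon_kc}{2}\|m_{k,k}-\theta_k\|^2.$$
There are finitely many types, so (a) follows.

For (c), suppose first that $r_k=\theta_k$. Then $W=0$ and $V_k=b_k$. This bonus is $\delta_k\omega_k$ on $G^I$ and zero otherwise.

Suppose next that $r_k\ne\theta_k$. By the definitions, $m$ is quiet exactly when $m_{-k}$ is safe, and it is then calm exactly when $f(m_k)=a$. If $m_{-k}$ is not safe, Rule 4 applies by (3), and $V_k=H^{\varepsilon_k}(d)=W$. ∎

### A.3 Proof of Lemma 4

(a) Let $j>k$ be the level, and let $d=\theta_i-r_i=D_i$. If $j>i$, then $d=0$ and $V_i\ge-\delta_i$. Suppose $j\le i$.

- Under Rules 1 and 2, the center is $m_1$, and $\theta_i$ does not challenge it. So $V_i\ge h(d)-2\zeta_j$.
- As leader under Rule 3 or 4, agent $i$ earns $H^{\varepsilon_i}(d)\ge H^\eta(d)$. Under Rule 3 this uses $d=0$, by (3).
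- As objector, he earns $H^\eta(d)-\pi_j$.
- In all other cases, he earns at least $2$.

Each of these bounds is at least $H^\eta(d)-\pi_{k+1}$.

(b) Suppose $i<k$. A report outside $G$ scores $-1$ when all opponents report in $G$, and $0$ otherwise. The report of Lemma 2 has nonnegative total score on the first event and scores $1$ on the second. It is therefore strictly better.

Suppose $i>k$, and compare $\theta$ with a report outside $G$. If all opponents report in $G$, the outside report is an objection and earns at most $H^\eta(\theta_i-r_i)-\pi_k$. By (a), $\theta$ earns strictly more. Otherwise $\theta$ earns at least $8$, and the outside report earns at most $4$.

(c) Another follower disagrees with the leader. So after any change by follower $i$, the level is still $k$ and $i$ is not isolated. If $i<k$, his score moves from $0$ to $0$ or $1$, and it moves to $1$ if he copies $m_k$.

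If $i>k$ and the profile remains quiet, neither the allocation nor his bonus changes. If it ceases to be quiet, as it does when he copies $m_k$, his payoff rises from at most $1$ to at least $2$. ∎

### A.4 Proof of Lemma 5

For any numbering, if $\beta\in Q_i(\alpha)\setminus\{\alpha\}$, then
$$(\beta_i-\alpha_i)\cdot f(\alpha)=h(\beta_i-\alpha_i)>0.\tag{10}$$

Suppose no agent covers another at any state. Then (b) holds for any numbering. Fix $a\in f(\Theta)$. Choose $o\in f^{-1}(a)$ to maximize $o_2\cdot a$ and, subject to this, to minimize $o_3\cdot a$. Then (10) gives (a).

Otherwise, number the agents so that 1 covers 2 at some state $\gamma$. Every state with first coordinate $\gamma_1$ then has second coordinate $\gamma_2$. Among those with outcome $f(\gamma)$, choose $o$ to minimize $o_3\cdot f(\gamma)$. Then $Q_2(o)=\{o\}$, and (10) gives the rest of (a). Also, 1 covers 2 at $o$, which is (b) for $(i,j)=(2,3)$.

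For $(i,j)=(3,2)$, suppose agent 2 is tight at some $\alpha$ with $\alpha_1\ne o_1$. Then $o$ is the only state with second coordinate $o_2$. Since 1 covers 2 at $o$, the type $\beta_1$ challenges $o$ for every $\beta\ne o$. Hence 1 covers 3 at $o$. ∎

### A.5 Proof of Lemma 6

We first show that no objection by $i$ is ignored because $j$ reports $o$. That would require that $o\in Q_j(\alpha)$ and that 1 cover $i$ at $o$. Then $\alpha_1=o_1$ and $f(\alpha)=f(o)$, so neither $\theta_1$ nor $\alpha_1$ challenges $o$. Covering gives $\theta_i=o_i=\alpha_i$, which is impossible because $\theta_i$ challenges $\alpha$.

If no state $\varphi$ was selected for $i$ at $\alpha$, let him report $\theta$. If $\varphi$ was selected, there is a state $\beta\ne\varphi$ with $\beta_i=\theta_i$, because $\theta_i$ challenges $\alpha$. Let him report $\beta$ if $\beta\ne o$, and $\varphi$ if $\beta=o$.

If this report has first coordinate $\alpha_1$, Lemma 4(a) applies. Otherwise it is an objection that is processed with $D_i=\theta_i-\alpha_i$. In both cases he earns at least
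$$H^\eta(\theta_i-\alpha_i)-\eta\ge h(\theta_i-\alpha_i)-2\eta.\qquad∎$$

### A.6 Proof of Theorem 2

Only sufficiency needs proof. Let $M_i$ be the disjoint union of $\Theta$ and $\Theta_i$, and put $\varepsilon=\eta h_0/4$. In the table, $\alpha,\beta$ are states and $t,s$ are types.

| $(m_1,m_2)$ | Condition | $g$ | $b_1$ | $b_2$ |
|---|---|---|---|---|
| $(\alpha,\beta)$ | $\alpha_1=\beta_1$, $\beta_2$ does not challenge $\alpha$ | $f(\beta)$ | $0$ | $0$ |
| $(t,\beta)$ | $t\ne\beta_1$, $t$ does not challenge $\beta$ | $f(\beta)$ | $0$ | $0$ |
| $(\alpha,\beta)$ | $\alpha_1=\beta_1$, $\beta_2$ challenges $\alpha$ | $y^\eta(\beta_2-\alpha_2)$ | $-\delta$ | $-p^\eta(\beta_2-\alpha_2)$ |
| $(t,\beta)$ | $t$ challenges $\beta$ | $y^\varepsilon(t-\beta_1)$ | $-p^\varepsilon(t-\beta_1)$ | $0$ |
| $(t,\beta)$ | $t=\beta_1$ | $\bar z$ | $-2\delta$ | $K$ |
| $(\alpha,\beta)$ | $\alpha_1\ne\beta_1$ | $g(\alpha_1,\beta)$ | $b_1(\alpha_1,\beta)-3\delta$ | $-3$ |
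| $(\alpha,s)$ | | $y^\eta(s-\alpha_2)$ | $-3$ | $-p^\eta(s-\alpha_2)-\eta$ |
| $(t,s)$ | | $y^\varepsilon(t)$ | $-p^\varepsilon(t)$ | $3$ |

If $i$'s opponent announces a state $\gamma$, set $r_i=\gamma_i$ and $\tau_i=r_i\cdot(f(\gamma)-g)+b_i$. Otherwise set $r_i=0$ and $\tau_i=b_i$. Payoffs are again given by (4), and $(\theta,\theta)$ is an equilibrium at $\theta$.

Call the profiles in the first two rows *calm*. In the first row, $f(\alpha)=f(\beta)$ by (1). So calm profiles carry no transfers.

Fix $\theta$, and let $G=\{\beta\in\Theta:\beta_1=\theta_1\}$. Let $W(m_2)=0$ for $m_2\in G$, and $W(m_2)=V_1(\theta_1,m_2)$ otherwise. As in Appendix A.2, Lemma 1, inequality (2) and the bound $y^\eta\ge\eta\bar z/2$ give a constant $\mu>0$, independent of $\theta$, $\delta$ and $K$, for which agent 1's payoffs are as follows.

- The true type earns $W-2\delta$ against $G$, and $W$ otherwise.
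- A false type earns at most $W$, and at most $W-\mu$ unless the profile is calm.
- A state in $G$ earns $W-3\delta$ against states outside $G$. Against $G$, it earns $W$ if the profile is calm and $W-\delta$ otherwise.
- A state outside $G$ earns at most $W-3\delta$ against $G$. Against other messages it earns at most $W$, with equality only if the profile is calm and $\theta_1$ does not challenge $m_2$.

Let $\nu$ be the minimum of $\eta$ and the numbers $\frac{\eta c}{2}\|s-s'\|^2$ for distinct $s,s'\in\Theta_2$. Choose $K$ and $\delta>0$ so that
$$\frac{8N}{K}<\min\Big\{\frac\eta5,\frac{\nu}{2N}\Big\},\qquad\delta<\frac{\mu}{8N}.$$
Let $\sigma$ be an equilibrium.

**Case 1: agent 1 uses a state $\alpha\notin G$.** Compare $\alpha$ with his true type. The list above shows that $(\alpha,m_2)$ is always calm and that $\theta_1$ does not challenge $\alpha$. His true type then earns $W$, so every message he uses must earn $W$ throughout the support. Hence all profiles in the support are calm, with outcome $f(\alpha)$.

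Suppose $f(\alpha)\ne f(\theta)$. Every state used by agent 1 has first coordinate $\alpha_1$ and outcome $f(\alpha)$, so by (1) it is challenged by $\theta_2$. By announcing $\theta_2$, agent 2 gains against each such state, as in (6). Against types he gains because of the bonus $3$. This is a contradiction.

**Case 2: all states used by agent 1 lie in $G$.** Let $T$ be the set of false types that he uses, and let $q$ be their total probability. Agent 2 uses no state whose first coordinate is outside $T\cup\{\theta_1\}$, since announcing $\theta_2$ would be strictly better.

Nor does agent 2 announce a type. If $q>8N/K$, a state matching the most likely element of $T$ earns at least $Kq/N-4>4$, which beats every type. If $q\le8N/K$, the state $\theta$ beats every type by at least $\eta(1-q)-4q>0$.

Let $x=1-\sigma_2(G)$. Each $t\in T$ is at least as good as the true type, so $\mu\Pr[m_{2,1}=t]\le2\delta$. Thus $x\le2N\delta/\mu<\frac14$. For agent 1, the state $\theta$ therefore beats the true type by at least $\delta(1-x)-3\delta x>0$, and he does not use the true type. It follows that agent 2's reports in $G$ earn at most $1$. Since he uses such reports, $q\le8N/K$.

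Let $\alpha$ be agent 1's most likely state, so that $\sigma_1(\alpha)\ge1/(2N)$. Against every state in $G$, the report $\theta$ is best for agent 2 among reports in $G$. Against $\alpha$, the following reports in $G$ lose at least $\nu$ relative to $\theta$:

- every $\beta\ne\theta$, if $\theta_2$ challenges $\alpha$;
- every $\beta$ such that $\beta_2$ challenges $\alpha$, if $\theta_2$ does not.

They gain at most $1$ against false types, and $q<\nu/(2N)$. So agent 2 does not use them. Put $\alpha^*=\theta$ in the first situation and $\alpha^*=\alpha$ in the second. Then $f(\alpha^*)=f(\theta)$, and $(\alpha^*,\beta)$ is calm for every $\beta\in G$ used by agent 2.

Thus $\alpha^*$ earns $\mathbb E\,W-3\delta x$. If $x>0$, some $t\in T$ earns at most $\mathbb E\,W-\mu x/N$, which is less. So $x=0$, and agent 1 secures $W$. Every profile in the support is therefore calm, with outcome $f(\alpha^*)=f(\theta)$. ∎

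### A.7 Proof of Theorem 3

Let $w$ map $\Theta$ onto the set of agents. The alternatives are $a_{\alpha\varphi}$ for $\alpha,\varphi\in\Theta$. Write $A_\alpha=\{a_{\alpha\varphi}:\varphi\in\Theta\}$, and let $f(\alpha)=a_{\alpha\alpha}$. Utilities are
$$v_i(a_{\alpha\varphi},\theta)=\begin{cases}-4&\text{if }\theta=\alpha,\\1&\text{if }i=w(\alpha)\text{ and }\theta=\varphi\ne\alpha,\\-1&\text{if }i=w(\alpha)\text{ and }\alpha,\varphi,\theta\text{ are distinct},\\0&\text{otherwise.}\end{cases}$$
The SCF is Maskin monotonic, since $a_{\alpha\theta}$ is a test allocation for agent $w(\alpha)$ and the pair $(\alpha,\theta)$.

Fix an implementing mechanism and a pure equilibrium $m^\alpha$ at $\alpha$. For $\theta\ne\alpha$, put $d_i^\theta=v_i(\cdot,\theta)-v_i(\cdot,\alpha)$. This function equals $4$ at $f(\alpha)$, is at most $5$ on $A_\alpha$, and is at most $2$ elsewhere. If $i\ne w(\alpha)$, it is at most $4$ everywhere.

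At $\theta$, some agent $i$ has a profitable deviation from $m^\alpha$. It is not profitable at $\alpha$, so the resulting lottery $\ell$ satisfies $d_i^\theta\cdot\ell>4$. Hence $i=w(\alpha)$ and $\ell(A_\alpha)>\frac23$.

For distinct $\theta,\theta'\ne\alpha$, we have $d_i^\theta+d_i^{\theta'}\le8$ everywhere. So different states require different deviations. Counting his equilibrium message, agent $i=w(\alpha)$ has at least $N$ messages that put probability above $\frac23$ on $A_\alpha$ against $m^\alpha_{-i}$. Since $w$ is onto, $|M_i|\ge N$ for all $i$.

Finally, suppose $I=2$ and $|M_1|=|M_2|=N$. Choose $\alpha,\beta$ with $w(\alpha)=1$ and $w(\beta)=2$. Every message of agent 1 puts probability above $\frac23$ on $A_\alpha$ against $m_2^\alpha$. Every message of agent 2 puts probability above $\frac23$ on $A_\beta$ against $m_1^\beta$. The profile $(m_1^\beta,m_2^\alpha)$ cannot do both. ∎
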